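\documentclass[aps,12pt]{revtex4}
\usepackage{amsmath,amssymb}

\renewcommand\d{\partial}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\M{\mathcal{M}}
\newcommand\T{\mathcal{T}}
\newcommand\B{\mathcal{B}}

\begin{document}

\title{The extremal holographic liquid beyond linear response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the nonlinear low-energy theory of the liquid dual to the
extremal or near-extremal Reissner-Nordstr\"om brane in AdS$_4$, for any
ratio of frequency to temperature.  It consists of two Goldstone fields,
which label the fluid elements, and one AdS$_2$ throat for each element.
The energy above the ground state obeys a local heat equation with a
viscous source, even where there is no local thermal equilibrium.  The
first correction to the viscous stress is a memory integral whose kernel
is determined by the heat that the flow has produced.  The hydrodynamic
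formula for entropy production, which diverges at zero temperature, is
replaced by a differential equation with a finite, non-negative solution.
For uniform shear we find a sharp upper bound on the production rate,
proportional to the $4/3$ power of the shear rate.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The charged black brane is the simplest holographic model of compressible
matter, and its extremal limit underlies much of the work on holographic
non-Fermi liquids~\cite{FLMV}.  At nonzero temperature its slow motions
are described by hydrodynamics~\cite{BHMR,charged}, which is an expansion
in $\omega/T$.  The ground state has no such regime.  What, then, are the
equations of motion of this liquid when it is stirred?

Nickel and Son~\cite{NS} proposed that a holographic liquid reduces at low
energy to Goldstone bosons coupled to an infrared (IR) sector, the latter
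being dual to the near-horizon region.  They worked out charge diffusion,
neutral first-order hydrodynamics and the zero sound of a probe brane.
For thermal horizons the proposal has since grown into a derivation of
fluid actions from gravity~\cite{ideal,SK}.  The extremal brane was left
in Ref.~\cite{NS} as an open problem, together with a puzzle.  Its shear
viscosity $\eta$ stays finite as $T\to0$, so the usual rate of entropy
production,
\begin{equation}\label{puzzle}
  \nabla_\mu s^\mu=\frac{2\eta}{T}\,|\sigma|^2,\qquad
  |\sigma|^2\equiv\sigma_{\mu\nu}\sigma^{\mu\nu},
\end{equation}
is infinite.  Here $\sigma_{\mu\nu}$ is the shear tensor.

Much is now known about the linear response of this brane.  Sound and
diffusion poles survive at $T=0$~\cite{EJL,DP,ADGS}.  Charge and shear
correlators have been computed at arbitrary
$\omega/T$~\cite{GRSS,GRS,shearT}.  The gapless modes have been traced to
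soft modes of the AdS$_2$ throat, whose quadratic action was obtained
recently by Donos and Kailidis~\cite{DK}.  Beyond linear order, the
closest work is that of Moitra, Sake and Trivedi~\cite{MST}.  They found
the nonlinear first-order constitutive relations for $T\ll\omega$ and
showed that higher orders are nonlocal in time.  As they point out, those
relations are not accurate enough to include the leading effect of
dissipation in the evolution of the temperature.

This effect cannot be treated as a small correction, because the heat
capacity vanishes at $T=0$.  In units of the chemical potential, a shear
rate $\sigma$ acting for a time $1/\omega$ heats the ground state to
$T^2\sim\sigma^2/\omega$.  The temperature thus reaches $\omega$ when
$\sigma\sim\omega^{3/2}$, that is, at a strain of only $\omega^{1/2}$.  At
this amplitude the throat changes at order one, and neither linear
response nor the expansion in $\omega/T$ applies.

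In this paper we solve the Einstein-Maxwell equations in this regime.
The outcome is a closed nonlinear theory of the kind anticipated in
Ref.~\cite{NS}.  Each fluid element carries its own throat, which is
driven by the shear of the Goldstone fields.  There are three main
results.  Neighboring throats exchange energy according to the local heat
equation~(\ref{heat}).  They act back on the Goldstone fields through the
stress~(\ref{Pi}), which remembers the history of both the shear and the
heating.  Finally, Eq.~(\ref{puzzle}) is replaced by
Eq.~(\ref{second-law}), which is regular at zero temperature.

Several of our tools are borrowed.  The description of a single throat by
a reparametrization of time, and its heating by a source, are due to
Refs.~\cite{Jensen,MSY,EMV}.  Lattices of such modes appear in
Sachdev-Ye-Kitaev chains~\cite{GQS}, where a nonlinear action is also
known~\cite{BM}.  The use of the focusing equation as a fluid equation,
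and its solution with a final condition, come from the membrane
paradigm~\cite{membrane,EO}.  The entropy current is defined as in
Ref.~\cite{entropy}.  Our derivation is a matched asymptotic expansion in
classical gravity.  We estimate the omitted terms by power counting; as
usual in the fluid/gravity correspondence, we do not prove that the
expansion approximates an exact solution.

We start in Sec.~\ref{sec:uniform} with uniform shear, where the memory
kernel can be found with little work.  General flows are treated in
Sec.~\ref{sec:flow}, and entropy in Sec.~\ref{sec:entropy}.
Section~\ref{sec:conclusion} lists what remains open.  The appendices
contain the field equations, their solution, and a check against the
linear spectrum.

\section{Heating and memory under uniform shear}
\label{sec:uniform}

The bulk action is
\begin{equation}
  S=\frac1{16\pi G}\int\!d^4x\,\sqrt{-g}\,\bigl(R+6-F_{MN}F^{MN}\bigr).
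\end{equation}
A brane with energy density $\epsilon$ and charge density $n$ has
$-g_{tt}=r^2-8\pi G\epsilon/r+(4\pi Gn)^2/r^2$.  We trade $n$ for the
extremal radius $r_h$, defined by $4\pi Gn=\sqrt3\,r_h^2$, and introduce
\begin{equation}
  \epsilon_0=\frac{r_h^3}{2\pi G}\,,\qquad s_0=\frac{r_h^2}{4G}\,,\qquad
  \eta=\frac{s_0}{4\pi}\,,\qquad \gamma=\frac{\pi r_h}{6G}\,.
\end{equation}
The energy above the ground state, and its dimensionless version, are
\begin{equation}
  e=\epsilon-\epsilon_0(n),\qquad m=8\pi Ge/r_h^3 .
\end{equation}
In equilibrium at low temperature, $e=\gamma T^2/2$ and $s=s_0+\gamma T$.
Unlike $T$, the quantity $e$ is defined in any state.  We now set $r_h=1$,
so that the extremal brane has $-g_{tt}=W_0(r)$ with
\begin{equation}
  r^2W_0=(r-1)^2(r^2+2r+3).
\end{equation}

To shear the liquid uniformly we place it in the metric
$-dt^2+e^{\chi_\infty(t)}dx^2+e^{-\chi_\infty(t)}dy^2$.  In this section
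$\sigma\equiv\sigma^x{}_x=\dot\chi_\infty/2$, so $|\sigma|^2=2\sigma^2$.
With $t$ extended into the bulk as an advanced time,
\begin{equation}
  ds^2=-e^{2\beta}Wdt^2+2e^{2\beta}dt\,dr
       +r^2\bigl(e^{\chi}dx^2+e^{-\chi}dy^2\bigr),
\end{equation}
and the field equations of Appendix~\ref{app:eqs} become
\begin{gather}
  \beta'=\tfrac18r\chi'^2,\qquad (rW)'=3e^{2\beta}(r^2-r^{-2}),
  \label{constraints}\\
  Y'=-r^2\dot\chi',\qquad Y\equiv r^2(W\chi'+\dot\chi).\label{wave}
\end{gather}
A prime is $\d_r$ and a dot is $\d_t$.  The shear stress $\Pi^x{}_x$ is
$-\eta$ times the finite part of $Y$ at $r=\infty$, up to terms with three
derivatives of $\chi_\infty$.

The estimate made in the Introduction suggests the counting
\begin{equation}\label{count0}
  \d_t\lesssim\delta,\qquad \sigma\lesssim\delta^{3/2},\qquad
  0\le m\lesssim\delta^2,\qquad \delta\ll1 .
\end{equation}
These are upper bounds, so $m=0$ is allowed and $\omega/T$ is arbitrary.
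Throughout the paper, error terms are given up to powers of $\ln\delta$.

\subsection{The throat}

Let $\rho=r-1$.  The throat is the region $0\le\rho\lesssim\delta$.  We
shall find that $\chi'\lesssim\delta^{3/2}/(\rho+\delta)$.
Equations~(\ref{constraints}) then give $\beta=O(\delta^2)$ and
$W=W_0-m/r+O(\delta^3)$.  In the throat, $W=6\rho^2-m(t)+O(\delta^3)$, and
Eq.~(\ref{wave}) becomes an equation for $\psi=\chi'$,
\begin{equation}\label{transport}
  2\dot\psi+\d_\rho\bigl[(6\rho^2-m)\psi\bigr]=-4\sigma ,
\end{equation}
with relative corrections of order $\delta$.  This can be solved for an
arbitrary function $m(t)$.  The characteristics are the outgoing light
rays,
\begin{equation}\label{ray}
  2\dot\rho=6\rho^2-m ,
\end{equation}
and along them $d\psi/dt+6\rho\psi=-2\sigma$.  For $m\ge0$, a ray that is
followed backward in time cannot leave the region $\rho\ge0$.  Hence no
boundary condition is needed at the bottom of the throat, and the solution
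that starts from equilibrium is
\begin{equation}\label{psi-sol}
  \psi=-2\int_{-\infty}^t\!dt'\,\sigma(t')\,
  \exp\Bigl(-6\int_{t'}^t\!\rho\,dt''\Bigr).
\end{equation}
We assume that retarded integrals of this kind are dominated by the last
$O(1/\delta)$ of time.  This holds if the motion began that recently.  It
also holds if $m$ is of order $\delta^2$, for then the exponential decays
at a rate of order $\delta$.  It follows that $\psi\lesssim\delta^{1/2}$,
as anticipated.

The substitution $\rho=-\dot y/3y$ turns Eq.~(\ref{ray}) into
\begin{equation}\label{hill}
  \ddot y=\tfrac32\,m\,y .
\end{equation}
The ratio $f(t)$ of two independent solutions is the reparametrization
mode of Refs.~\cite{Jensen,MSY,EMV}.  Its Schwarzian derivative is
$\{f,t\}=-3m$.  Let $y(t,t')$ solve Eq.~(\ref{hill}) in $t'$, with
$y=s+O(s^3)$ at small $s=t-t'$.  It describes the ray that leaves the
throat at time $t$.  Define
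\begin{equation}\label{K}
  K(t,t')=\frac1{y(t,t')^2}=\d_t\d_{t'}\ln y(t,t')
  =\frac{\dot f(t)\dot f(t')}{[f(t)-f(t')]^2}\,.
\end{equation}
On this ray, at time $t-s$, Eq.~(\ref{psi-sol}) reads
$\psi=-2y^2\int^{t-s}K\sigma\,dt'$.  The finite part of the integral is
\begin{equation}\label{M}
  \M(t)=\lim_{s\to0}\left[\int_{-\infty}^{t-s}\!dt'\,K(t,t')\sigma(t')
  -\frac{\sigma(t)}s-\dot\sigma(t)\ln s\right].
\end{equation}
As $s\to0$ we have $\rho=1/(3s)+O(s)$ and
\begin{equation}
  W\psi\to-\frac43\Bigl(\frac\sigma s+\dot\sigma\ln s+\M\Bigr),\qquad
  4\rho\,\sigma(t-s)\to\frac43\Bigl(\frac\sigma s-\dot\sigma\Bigr).
\end{equation}
Therefore, for $\delta\ll\rho\ll1$,
\begin{equation}\label{phi}
  \phi\equiv W\psi+4\rho\sigma\simeq
  \tfrac43\bigl[\dot\sigma(\ln3\rho-1)-\M\bigr].
\end{equation}
This is the only information about the throat that the exterior needs.

\subsection{Calculating the boundary stress}

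In the throat, $Y=2\sigma+\phi+\d_t(\chi-\chi_\infty)+O(\delta^{7/2})$.  At
leading order Eq.~(\ref{wave}) says that $Y$ is independent of $r$.  Thus
$Y=2\sigma$, and in the exterior
\begin{equation}\label{chi1}
  \chi'=2\sigma\,\frac{1-r^2}{r^2W_0}\,.
\end{equation}
We insert this both in $\d_t(\chi-\chi_\infty)$ and on the right of
Eq.~(\ref{wave}), and integrate outward.  The two contributions combine
into $2\dot\sigma\int dr\,(r^4-1)/(r^2W_0)$.  Dropping the term linear in
the upper limit, we get
\begin{equation}\label{Yinf}
  Y_{\rm fin}=2\sigma+\phi+2\dot\sigma
  \left[\int_{1+\rho}^\infty\!\frac{4\,dr}{(r-1)(r^2+2r+3)}-1\right].
\end{equation}
At small $\rho$ the integral is
$\frac23[\ln(\sqrt6/\rho)-\sqrt2\,{\rm arccot}\sqrt2]$, and its logarithm
cancels the one in Eq.~(\ref{phi}).  The stress is
\begin{gather}
  \Pi^x{}_x=-2\eta\Bigl[\sigma+\tfrac23(c\,\dot\sigma-\M)\Bigr]
  +O(\delta^{7/2}),\label{Pi-uniform}\\
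  c=\ln(3\sqrt6)-\sqrt2\,{\rm arccot}\sqrt2-\tfrac52\,.\label{c}
\end{gather}
Energy conservation, $\dot e=-\Pi^{ab}\sigma_{ab}$, closes the system.  At
leading order it gives $\dot m=|\sigma|^2$.

If heating is ignored, $K=(\pi T)^2/\sinh^2\pi Ts$.  For
$\sigma\propto e^{-i\omega t}$ one then finds
\begin{equation}\label{M-linear}
  \M=\dot\sigma\Bigl[\psi^{(0)}\Bigl(1-\frac{i\omega}{2\pi T}\Bigr)
  +\ln2\pi T+\gamma_E-1\Bigr]-\pi T\sigma ,
\end{equation}
where $\psi^{(0)}$ is the digamma function.  This is the structure familiar
from linear response~\cite{GRSS}.  The last term changes the static
viscosity from $s_0/4\pi$ to $(s_0+\gamma T)/4\pi$, as it should.

For a nonlinear example, start from the ground state and apply a constant
shear rate for $t>0$.  Let $\lambda^3=\frac32|\sigma|^2$, and take the
switching time to be long compared with $1$ and short compared with
$1/\lambda$.  Then $m=|\sigma|^2t$, and Eq.~(\ref{hill}) is the Airy
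equation.  By Eq.~(\ref{K}), $\M=-\sigma\,\d_t\ln y(t,0)$, so
\begin{equation}\label{airy-stress}
  \Pi^x{}_x=-2\eta\sigma\left\{1+\frac23\frac d{dt}
  \ln\bigl[{\rm Bi}(\lambda t)-\sqrt3\,{\rm Ai}(\lambda t)\bigr]\right\}.
\end{equation}
At early times the factor in braces is $1+2/(3t)$, the tail predicted by
linear response at $T=0$.  At late times it is $1+2\pi T(t)/3$, the
prediction of hydrodynamics.  It passes through a minimum at
$t\sim|\sigma|^{-2/3}$, where neither approximation holds.

\section{Goldstone bosons coupled to throats}
\label{sec:flow}

We now allow the liquid to move.  We first state the effective theory and
then derive it.

\subsection{The effective theory}

The Goldstone fields are two scalars $X^a$ that label the fluid
elements~\cite{DGNR,NS}.  We attach the labels to the charge, so that the
identically conserved current
\begin{equation}\label{J}
  J^\mu=\varepsilon^{\mu\nu\lambda}\d_\nu X^1\d_\lambda X^2=nu^\mu
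\end{equation}
defines $n$ and $u^\mu$.  The action $-\int\!\sqrt{-g}\,\epsilon_0(n)$
describes the ideal liquid at $T=0$.

The boundary theory is Weyl invariant, and it is convenient to replace its
metric by
\begin{equation}\label{weyl}
  \hat g_{\mu\nu}=r_h^2(x)\,g_{\mu\nu}\,.
\end{equation}
In this frame $r_h=1$ everywhere and $\nabla_\mu u^\mu=0$.  No
incompressibility has been assumed: density variations now reside in the
curvature of $\hat g$.  All formulas below refer to $\hat g$.  A dot is
$u^\mu\nabla_\mu$, $t$ is proper time along the flow, $\nabla_\perp$ is
the derivative transverse to $u^\mu$, and $a^\mu=\dot u^\mu$.  The
counting~(\ref{count0}) is extended to
\begin{equation}\label{count}
\begin{gathered}
  \d_t\lesssim\delta,\qquad \nabla_\perp\lesssim\delta^{1/2},\qquad
  0\le m\lesssim\delta^2,\\
  \nabla_\perp u\lesssim\delta^{3/2},\qquad a\lesssim\delta^2,\qquad
  \hat R_{\mu\nu\alpha\beta}\lesssim\delta^{5/2},
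\end{gathered}
\end{equation}
and we keep the assumption made below Eq.~(\ref{psi-sol}).  The first two
conditions give the cost of each further derivative.  They admit both
sound, $\omega\sim k$, and diffusion, $\omega\sim k^2$.  All the conditions
are local, so the velocity and the physical density may vary by amounts of
order one over large distances.

For a flow in flat spacetime with $\d u\lesssim\delta^{3/2}$, the bound on
the curvature is not an extra restriction.  The conservation laws give
$\d_\mu\ln r_h=\frac12(\d\cdot u)u_\mu-u\cdot\d u_\mu+O(\delta^2)$.  By
commuting derivatives, every component of $\d\d\ln r_h$ can then be written
as a time derivative of $\d u$, up to $O(\delta^{5/2})$.

The IR sector is a field $f(t,X)$, one reparametrization for each fluid
element, related to the energy by
\begin{equation}\label{schwarzian}
  e=-\frac\gamma{4\pi^2}\{f,t\}.
\end{equation}
Its equation of motion is
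\begin{equation}\label{heat}
  \dot e=D\nabla_\perp^2e+2\eta|\sigma|^2+O(\delta^{7/2}),\qquad D=\tfrac12 .
\end{equation}
The Goldstone fields obey the two components of $\nabla_\mu T^{\mu\nu}=0$
transverse to $u^\nu$, where
\begin{align}
  T^{\mu\nu}&=\tfrac12(\epsilon_0+e)(3u^\mu u^\nu+\hat g^{\mu\nu})
   +u^\mu q^\nu+u^\nu q^\mu+\Pi^{\mu\nu},\label{Tmn}\\
  q^\mu&=-2\eta\nabla_{\perp\nu}\sigma^{\mu\nu}+O(\delta^{5/2}),\label{q}\\
  \Pi^{\mu\nu}&=-2\eta\Bigl[\sigma^{\mu\nu}-\tfrac13\nabla_\perp^2\sigma^{\mu\nu}
   +\tfrac23\bigl(c\,\dot\sigma^{\mu\nu}-\M^{\mu\nu}\bigr)\Bigr]
   +O(\delta^3).\label{Pi}
\end{align}
Here $\M^{\mu\nu}$ is the integral~(\ref{M}), taken along the worldline of
the fluid element with the kernel built from its own $f$.  The shear is
carried along the worldline by Fermi-Walker transport.

Equations~(\ref{J})--(\ref{Pi}) form a closed system.  The source in
Eq.~(\ref{heat}) is non-negative, so the condition $e\ge0$ is preserved to
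the accuracy of that equation.  On linearizing and restoring units, one
finds the shear diffusivity $1/(12r_h)$ and the heat diffusivity
$1/(2r_h)$, in agreement with Refs.~\cite{DP,ADGS}.  For $\omega\ll T$ one
may put $e=\gamma T^2/2$.  The leading terms are then the low-temperature
limit of ordinary hydrodynamics, which takes over once the flow has heated
the liquid enough.

\subsection{The stress tensor}

Consider a region of size $\delta^{-1/2}$ and duration $\delta^{-1}$ around
a given event.  We call it a cell.  By Eq.~(\ref{count}), there are
coordinates in the cell in which $\hat g$ is flat up to $O(\delta^{3/2})$
and the velocity $u^a$ is $O(\delta)$.  The bulk metric is written as
\begin{equation}\label{bondi}
  ds^2=-e^{2\beta}Wdt^2+2e^{2\beta}dt\,dr
  +r^2h_{ab}(dx^a-V^adt)(dx^b-V^bdt),\qquad\det h=1 .
\end{equation}
In the throat, $h_{ab}$ and $V^a$ play the role of the emergent metric of
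Ref.~\cite{NS}.

The solution in a cell is constructed in Appendix~\ref{app:cell}.  It has
three properties that determine the stress.  First, $\psi_{ab}=h_{ab}'$
obeys Eq.~(\ref{transport}) at each point $x^a$, with relative corrections
of order $\delta^{1/2}$.  Second, the throat slips relative to the boundary
charge with the velocity
\begin{equation}\label{slip}
  \xi_a=2a_a-\d^b\sigma_{ab}\,,
\end{equation}
and the only change in Eq.~(\ref{Yinf}) is an added term
$2\d_{\<a}\xi_{b\>}$.  Angular brackets denote the symmetric traceless
part.  Third,
\begin{equation}\label{q-raw}
  q_a=\eta\,(12a_a-4\d^b\sigma_{ab})+O(\delta^{5/2}).
\end{equation}

The enthalpy density is $\frac32\epsilon_0=12\eta$, so momentum
conservation gives $a_a=\frac16\d^b\sigma_{ab}+O(\delta^{5/2})$.
Substituting this in Eq.~(\ref{q-raw}) we obtain Eq.~(\ref{q}).  It also
gives $\xi_a=-\frac23\d^b\sigma_{ab}$.  In two dimensions
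$\d_{\<a}\d^c\sigma_{b\>c}=\frac12\d^2\sigma_{ab}$, and Eq.~(\ref{Pi})
follows.

\subsection{The heat equation from focusing}
\label{sec:focusing}

To obtain Eq.~(\ref{heat}) from energy conservation on the boundary we
would need $q^\mu$ to one more order.  There is a shorter way.  The
remaining Einstein equation holds at all radii if it holds at one
(Appendix~\ref{app:eqs}), so we may impose it in the throat.  There it is
the Raychaudhuri equation for an outgoing null hypersurface.

Let $\ell=\d_t+V^a\d_a$.  Appendix~\ref{app:cell} shows that in the throat
\begin{equation}\label{throat-data}
\begin{gathered}
  W=6\rho^2-m+O(\delta^{5/2}),\qquad W'=12\rho+O(\delta^2),\qquad
  F_{r\ell}=\sqrt3+O(\delta),\\
  V^a-u^a,\ V'^a,\ F_{a\ell}=O(\delta^2),\qquad
  \beta,\ h_{ab}-\delta_{ab},\ F_{ab}=O(\delta^{3/2}),\\
  \beta',\ F_{ar}=O(\delta),\qquad h'_{ab}=O(\delta^{1/2}),\qquad
  \d_au^a=O(\delta^3).
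\end{gathered}
\end{equation}
Take a hypersurface $r=1+\rho(t,x)$ with $\rho\lesssim\delta$.  Its normal
$k=e^{2\beta}\nabla(r-\rho)$ has components $k^t=1$ and
\begin{equation}\label{ka}
  k^a=V^a-e^{2\beta}r^{-2}\d^a\rho=u^a-\d^a\rho+O(\delta^2).
\end{equation}
The hypersurface is null if
$W-2\ell(\rho)+e^{2\beta}r^{-2}(\d\rho)^2=0$, that is, if
\begin{equation}\label{miura}
  m=6\rho^2-2\dot\rho+O(\delta^{5/2}).
\end{equation}
Such hypersurfaces pass through every point of the throat.

The metric of a cross-section is $r^2h_{ab}$.  Its expansion is
\begin{equation}\label{theta}
  \theta=\frac2r\,k(\rho)+\d_ak^a=2\dot\rho-\d^2\rho+O(\delta^{5/2}),
\end{equation}
and its shear is $\sigma_{ab}+O(\delta^2)$.  The surface gravity, defined
by $\nabla_kk=\kappa k$, is
\begin{equation}
  \kappa=\tfrac12e^{2\beta}\d_r\bigl[\nabla(r-\rho)\bigr]^2+2k(\beta)
  =6\rho+O(\delta^2).
\end{equation}
The cross-section has tangent vectors $\d_a+\d_a\rho\,\d_r$.  Because it is
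tilted, it sees a tangential part of the background electric field,
\begin{equation}
  F(\d_a+\d_a\rho\,\d_r,\,k)=\sqrt3\,\d_a\rho+O(\delta^2).
\end{equation}
The Einstein equation sets $R_{MN}k^Mk^N$ equal to twice the square of this
field.  In the Raychaudhuri equation the term $\theta^2/2$ is
$O(\delta^4)$, and we are left with
\begin{equation}\label{raych}
  (6\rho-\d_t)(2\dot\rho-\d^2\rho)=|\sigma|^2+6(\d\rho)^2+O(\delta^{7/2}).
\end{equation}

Now, for any function $\rho(t,x)$ one has the identity
\begin{equation}\label{identity}
  \bigl(\d_t-\tfrac12\d^2\bigr)(6\rho^2-2\dot\rho)
  =(6\rho-\d_t)(2\dot\rho-\d^2\rho)-6(\d\rho)^2 .
\end{equation}
Equations~(\ref{miura}), (\ref{raych}) and (\ref{identity}) give
$\dot m-\frac12\d^2m=|\sigma|^2+O(\delta^{7/2})$.  Since $e=2\eta m$, this
is Eq.~(\ref{heat}).  We have not expanded in $m/\omega^2$ or in its
inverse.

The result had to be independent of the hypersurface chosen, and this
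provides a check.  The term $6(\d\rho)^2$ in Eq.~(\ref{raych}) comes from
the electric field, while the one in Eq.~(\ref{identity}) comes from the
AdS$_2$ radius, and they cancel.  The map~(\ref{miura}) from $\rho$ to $m$
is a Miura transformation~\cite{Miura} in the time variable.

\section{Entropy production at zero temperature}
\label{sec:entropy}

One of the null hypersurfaces of Sec.~\ref{sec:focusing} is the event
horizon.  It is the limit of the rays that leave the throat at later and
later times.  For $m\ge0$ the function $y(t,t')$ is positive, convex and
decreasing in $t'<t$, so the limit is a positive, nonincreasing solution
$y$ of Eq.~(\ref{hill}).  It is unique up to normalization, because the
solution with initial data $(y,\dot y)=(0,1)$ is unbounded.  We define
\begin{equation}
  \T=\frac\kappa{2\pi}=\frac{3\rho}\pi=-\frac{\dot y}{\pi y}\ge0 .
\end{equation}
Equation~(\ref{miura}) now takes the place of the equation of state:
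\begin{equation}\label{eos}
  e=\frac\gamma2\Bigl(\T^2-\frac{\dot\T}\pi\Bigr).
\end{equation}
For slow changes $\T$ is the temperature.

The entropy current is the area current of the horizon divided by $4G$,
carried to the boundary along ingoing rays~\cite{entropy}.  From
Eq.~(\ref{ka}),
\begin{equation}
  s^\mu=(s_0+\gamma\T)u^\mu-\gamma D\nabla_\perp^\mu\T ,
\end{equation}
with errors $O(\delta^2)$.  Its divergence is
$\Theta\equiv\nabla_\mu s^\mu=s_0\theta$.  Multiplying Eq.~(\ref{raych}) by
$s_0/2\pi$, we find at leading order
\begin{equation}\label{second-law}
  \Bigl(\T-\frac1{2\pi}\d_t\Bigr)\nabla_\mu s^\mu
  =2\eta|\sigma|^2+\gamma D(\nabla_\perp\T)^2 .
\end{equation}
If the time derivative is dropped, this is the standard formula, with heat
conductivity $\gamma DT$.  The divergence in Eq.~(\ref{puzzle}) comes from
dropping it when $T\lesssim\omega$.

Suppose that $y^2\Theta\to0$ at late times, as it does when the liquid
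settles down at a nonzero temperature.  Then
\begin{equation}\label{Theta}
  \Theta(t)=2\pi\int_t^\infty\!dt'\,\frac{y(t')^2}{y(t)^2}
  \Bigl[2\eta|\sigma|^2+\gamma D(\nabla_\perp\T)^2\Bigr]_{t'}\ge0 .
\end{equation}
The weight never exceeds one, and no inverse power of the temperature
appears.  Like the event horizon itself, $\T$ and $\Theta$ depend on the
future~\cite{membrane}.  The equations of motion in Sec.~\ref{sec:flow} do
not involve them and are retarded.  One could instead call
$s_0+\sqrt{2\gamma e}$ the entropy.  That quantity obeys
Eq.~(\ref{puzzle}) for uniform shear, but its rate of increase behaves as
$t^{-1/2}$ in the example of Eq.~(\ref{airy-stress}).

In the same example, the horizon is given for $t>0$ by
$y_A={\rm Ai}(\lambda t)$.  By Eq.~(\ref{Theta}),
$\Theta_A=\gamma\dot\T_A$ is positive, so $\T_A$ increases.  The weight in
Eq.~(\ref{Theta}) is $\exp(-2\pi\int_t^{t'}\T_A)$, and hence $\Theta_A$
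decreases.  Its largest value occurs at $t=0$, where $e=0$ and
Eq.~(\ref{eos}) gives
\begin{equation}
  \Theta_A(0)=\pi\gamma\,\T_A(0)^2,\qquad
  \T_A(0)=\frac{3^{1/3}\,\Gamma(2/3)}{\pi\,\Gamma(1/3)}\,\lambda .
\end{equation}

No uniform shear of the same maximal strength produces entropy faster.  To
see this, take any history with $m\ge0$ and $|\sigma|\le\sigma_{\max}$, and
let $y_A$ refer to $\sigma_{\max}$.  Fix an instant $t_0$, and choose the
origin of time so that $m(t_0)=\sigma_{\max}^2t_0$.  Then $t_0\ge0$, and
$m\le\sigma_{\max}^2t$ for $t\ge t_0$.  Consequently
\begin{equation}
  \frac d{dt}(y\dot y_A-\dot yy_A)=\tfrac32(\sigma_{\max}^2t-m)\,yy_A\ge0 .
\end{equation}
The Wronskian vanishes at infinity, so it is nonpositive at $t_0$.  This
means $0\le\T(t_0)\le\T_A(t_0)$.  The two histories have the same $e$ at
$t_0$, and Eq.~(\ref{eos}) then gives
$\Theta(t_0)\le\Theta_A(t_0)\le\Theta_A(0)$.  Restoring units, we have
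shown that, at leading order in $\sigma_{\max}/r_h$,
\begin{equation}\label{bound}
  \nabla_\mu s^\mu\le6^{1/3}\left[\frac{\Gamma(2/3)}{\Gamma(1/3)}\right]^2
  \frac{s_0\,\sigma_{\max}^{4/3}}{r_h^{1/3}}
  \approx0.464\,\frac{s_0\,\sigma_{\max}^{4/3}}{r_h^{1/3}}\,.
\end{equation}
The bound does not depend on the initial temperature.  It is saturated
when the ground state is suddenly sheared.

\section{Conclusion}
\label{sec:conclusion}

The extremal Reissner-Nordstr\"om liquid consists of Goldstone bosons and
AdS$_2$ throats, as suggested in Ref.~\cite{NS}, and we have found the
nonlinear equations that couple them.  At leading order the equations have
the Navier-Stokes-Fourier form for every $\omega/T$, provided that the
excess energy is used in place of the temperature.  The absence of local
equilibrium shows up in two places: the stress acquires a memory, and the
horizon entropy ceases to be a function of the energy and the charge.

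We have worked with equations of motion at large $N$.  Noise and quantum
fluctuations of $f$, which matter at sufficiently low
temperature~\cite{GRS,shearT,DK}, are not included.  A nonlinear
Schwinger-Keldysh action that reproduces Eqs.~(\ref{heat}) and (\ref{Pi})
would be the starting point for including them.  We have also treated only
Einstein-Maxwell theory in four dimensions.  The argument of
Sec.~\ref{sec:focusing} uses little beyond the AdS$_2$ geometry, and we
expect it to extend to higher dimensions.  Theories with scalars need a
separate analysis, since they can contain IR operators that dominate over
the Schwarzian mode.

\appendix

\section{Einstein-Maxwell equations in Bondi gauge}
\label{app:eqs}

For the metric~(\ref{bondi}), let $D_a$ and $R_h$ be the covariant
derivative and the curvature scalar of $h_{ab}$, which is also used to move
indices.  We write the field strength in terms of
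\begin{equation}
  Q=r^2e^{-2\beta}F_{r\ell},\qquad p_a=F_{ar},\qquad E_a=F_{a\ell},\qquad
  \B=F_{xy},
\end{equation}
and define $j^a=E^a+Wp^a+QV^a$.  The Maxwell equations and the Bianchi
identities are
\begin{gather}
  Q'=\d_ap^a,\qquad \B'=-\varepsilon^{ab}\d_ap_b,\qquad
  \dot Q+\d_aj^a=0,\label{Max1}\\
  E_a'=\dot p_a+\d_a\bigl(e^{2\beta}Q/r^2+V^bp_b\bigr)
   +\varepsilon_{ab}(\B V^b)',\label{Max2}\\
  \d_tp^a+\d_rj^a+\d_b\bigl(e^{2\beta}\B\varepsilon^{ab}/r^2
   +V^bp^a-V^ap^b\bigr)=0 .\label{Max3}
\end{gather}
With $V'_a\equiv h_{ab}\d_rV^b$, the main Einstein equations are
\begin{align}
  \beta'&=\frac r{16}h^{ac}h^{bd}h'_{ab}h'_{cd}+\frac{p_ap^a}{2r}\,,
   \label{Eb}\\
  (r^4e^{-2\beta}V'_a)'&=-4(Qp_a-\B\varepsilon_{ab}p^b)+r^2D^bh'_{ab}
   -2r^4(r^{-2}\d_a\beta)',\label{EV}\\
  2e^{-2\beta}(rW)'&=6r^2-\frac{2(Q^2+\B^2)}{r^2}+R_h-2e^{-\beta}D^2e^\beta
   \notag\\
  &\quad-\frac{e^{-2\beta}}{r^2}\d_a(r^4V^a)'
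   -\frac{r^4}2e^{-4\beta}V'_aV'^a,\label{EW}
\end{align}
together with the vanishing of the symmetric traceless part of
\begin{multline}\label{Eh}
  2r(r\dot h_{ab})'+(r^2Wh'_{ab})'+2h_{ac}D_b(r^2V^c)'+4e^\beta D_aD_be^\beta
  +r^4e^{-2\beta}V'_aV'_b+4Wp_ap_b\\
  +8E_ap_b+r^2\bigl[h'_{ab}D_cV^c+2V^cD_ch'_{ab}
  -2h'_{ac}(D^cV_b-D_bV^c)\bigr].
\end{multline}
These are Eqs.~(28)--(30) and (32) of Ref.~\cite{MW}, time reversed, with
the Maxwell stress and the cosmological constant as sources.  (The sign of
the source in Eq.~(\ref{EW}) is the one required by the
Reissner-Nordstr\"om solution.  It is opposite to the sign printed in the
arXiv version of Ref.~\cite{MW}.)  By the Bianchi identities, the three
remaining Einstein equations and the last of Eqs.~(\ref{Max1}) hold
everywhere if each holds at one radius~\cite{MW}.  At $r=\infty$ they are
the conservation laws.

The boundary metric is
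$-e^{4\beta_\infty}dt^2+h^\infty_{ab}(dx^a-V^a_\infty dt)(dx^b-V^b_\infty dt)$,
and the current is $4\pi G\sqrt{-\hat g}\,J^\mu=(Q,j^a)|_\infty$.  The
stress tensor, in the frame of observers normal to the slices, is read off
from
\begin{equation}\label{dictionary}
  e^{-2\beta_\infty}W\ni-\frac{8\pi GT^{00}}r\,,\qquad
  V^a\ni\frac{T^{0a}}{3\eta r^3}\,,\qquad
  h_{ab}\ni\frac{T_{\<ab\>}}{3\eta r^3}\,.
\end{equation}
For a curved boundary, the transformation to Fefferman-Graham
gauge~\cite{BondiAdS} adds terms with three derivatives of the boundary
metric.  In a cell they are $O(\delta^3)$.  The last two entries also
receive relative corrections $O(\delta^{3/2})$ from the normalization of
the frame.  Neither correction matters below.

\section{The solution in a cell}
\label{app:cell}

\subsection{Coordinates}

Take Fermi normal coordinates around the geodesic of $\hat g$ that is
tangent to $u^\mu$ at the center of the cell.  The metric differs from the
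flat one by $\hat Rx^2=O(\delta^{3/2})$, and $u^a=J^a/J^t=O(\delta)$.  By
solving two Poisson equations, we can shift $t$ and then $x^a$ by amounts
$O(\delta)$ so that $\d_aV^a_\infty=O(\delta^{5/2})$ and
$\det h^\infty=1$.

Let $w^a=u^a-V^a_\infty$.  Since $n$ is constant,
$Q_\infty=\sqrt3\,(1+w^2/2+\cdots)$ and $j^a_\infty=Q_\infty u^a$.  Charge
conservation gives $\d_au^a=O(\delta^3)$, and so
$\d_aw^a=O(\delta^{5/2})$.  The shear and the acceleration are
\begin{equation}
  \sigma_{ab}=\d_{\<a}u_{b\>}+\tfrac12\dot h^\infty_{ab}+O(\delta^3),\qquad
  a_a=\dot w_a+2\d_a\beta_\infty+O(\delta^{5/2}).
\end{equation}
We set the external electromagnetic field to zero.  A stirring field with
$E\lesssim\delta^2$ and $\B\lesssim\delta^{3/2}$ would leave all the
estimates, and hence Eq.~(\ref{heat}), unchanged.  It would add the Lorentz
force, and local terms in $q^\mu$ and $\Pi^{\mu\nu}$.

\subsection{The exterior}

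Let $U=W_0/r^2=1-4/r^3+3/r^4$.  It satisfies $(r^4U')'=12/r^2$ and
$U(1)=U'(1)=0$.  We write
\begin{equation}\label{boost}
  V_a=u_a-Uw_a-\frac2r\d_a\beta_\infty+\tilde V_a,\qquad
  p_a=\frac{\sqrt3}{r^2}w_a+\tilde p_a .
\end{equation}
The terms of order $\delta$ describe a boosted brane and solve
Eqs.~(\ref{Max3}) and (\ref{EV}) at that order.  The corrections $\tilde V$
and $\tilde p$ are $O(\delta^2)$.

\emph{Scalars.}  Equations~(\ref{Max1}) and (\ref{Eb}) give
$Q=Q_\infty+O(\delta^{5/2})$ and
$\beta=\beta_\infty-3w^2/(8r^4)+O(\delta^3)$.  In Eq.~(\ref{EW}) the terms
$R_h$, $D^2e^\beta$ and $\d_aV^a$ are $O(\delta^{5/2})$.  Up to that order,
\begin{equation}
  e^{-2\beta_\infty}rW=r^3-8\pi GT^{00}+\frac{Q_\infty^2}r
  +w^2\!\int_r^\infty\!\!dr\left[\frac94\Bigl(\frac1{r^2}-\frac1{r^6}\Bigr)
  +\frac{36(r-1)^2}{r^6}\right].
\end{equation}
At $r=1$ the integral equals $\frac95+\frac65=3$.  Since
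$8\pi GT^{00}=4+m+6w^2$ and $Q_\infty^2=3+3w^2$, the kinetic terms cancel.
Thus $W=6\rho^2-m+O(\delta^{5/2})$ for $\rho\sim\delta$.

\emph{Tensors.}  Define
\begin{equation}
  Y_{ab}=r^2\bigl(Wh'_{ab}+\dot h_{ab}+2\d_{\<a}V_{b\>}\bigr)
  +4r\,\d_{\<a}\d_{b\>}\beta_\infty .
\end{equation}
The last term cancels the contribution of $\beta_\infty$ in
Eq.~(\ref{boost}).  Equation~(\ref{Eh}) becomes
\begin{equation}\label{Yeq}
  Y_{ab}'=-r^2\dot h_{ab}'-\bigl(r^4U'^2+12U/r^2\bigr)w_{\<a}w_{b\>}
  +O(\delta^3).
\end{equation}
The remainder grows at most like $1/\rho$ toward the throat.  The
coefficient of $w_{\<a}w_{b\>}$ integrates to $12$.  It supplies the
convective stress $12\eta\,w_{\<a}w_{b\>}$ of the ideal liquid and does not
contribute to $\Pi_{ab}$.  At order $\delta^{3/2}$, $Y_{ab}$ equals its
throat value $2\sigma_{ab}$, so
\begin{equation}\label{h1}
  h'_{ab}=2\sigma_{ab}\left(\frac{1-r^2}{r^2W_0}+\frac1{r^2}\right).
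\end{equation}

\emph{Vectors.}  Equations~(\ref{Max1}) and (\ref{Max2}) give
$\B=\sqrt3\,\varepsilon^{ab}\d_aw_b/r$ and $E_a=-\sqrt3\,a_a/r$ at leading
order.  Put $d_a=\d^b\sigma_{ab}$, which equals $\frac12\d^2w_a$ at this
order.  Integrating Eq.~(\ref{Max3}) from the boundary gives
$j_a=\sqrt3\,(u_a+\dot w_a/r-d_a/r^2)$.  This relation and Eq.~(\ref{EV})
become, up to $O(\delta^{5/2})$,
\begin{equation}\label{vector}
  W_0\tilde p_a+\sqrt3\,\tilde V_a=\sqrt3\Bigl(\frac{2a_a}r-\frac{d_a}{r^2}\Bigr),
  \qquad
  (r^4\tilde V_a')'=-4\sqrt3\,\tilde p_a+r^2\d^bh'_{ab}\,.
\end{equation}
There are two homogeneous solutions.  One is $\tilde V\propto U$, and its
coefficient is fixed by $\tilde V(\infty)=0$.  The other has
$\tilde p\propto\rho^{-3}$.  We show below that $p=O(\delta)$ in the throat,
so its coefficient is $O(\delta^4)$ and can be dropped.

Near $r=1$ the remaining solution has $\tilde p=O(\delta^2/\rho)$ and
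$\tilde V'=O(\delta^2)$.  The first of Eqs.~(\ref{vector}) then gives
$\tilde V_a(1)=2a_a-d_a$, which is the slip velocity~(\ref{slip}).
Combining the two equations,
\begin{equation}
  \bigl[r^4(U\tilde V_a'-U'\tilde V_a)\bigr]'
  =-\frac{24a_a}{r^3}+\frac{12d_a}{r^4}
  +2d_a\Bigl(\frac1{r^2}-\frac4{r^3}+\frac3{r^4}\Bigr).
\end{equation}
The bracket on the left vanishes at $r=1$.  Therefore
$r^4\tilde V_a'\to-12a_a+4d_a$ at infinity, which by
Eq.~(\ref{dictionary}) is Eq.~(\ref{q-raw}).

\subsection{The throat}

At $\rho\sim\delta$ the exterior solution satisfies
Eq.~(\ref{throat-data}).  We must check that these estimates are
consistent down to $\rho=0$.  In this region $\d_\rho\lesssim1/\delta$.

Suppose that $\psi_{ab}=h'_{ab}=O(\delta^{1/2})$ and $p_a=O(\delta)$.  The
radial equations~(\ref{Max1}), (\ref{Max2}) and (\ref{Eb})--(\ref{EW}) give
\begin{equation}
  Q',\ \B'=O(\delta^{3/2}),\qquad E'=O(\delta^2),\qquad
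  \beta',\ V''=O(\delta),\qquad W'=12\rho+O(\delta^2).
\end{equation}
Integration over an interval of length $\delta$ yields the other entries of
Eq.~(\ref{throat-data}).

Conversely, insert these estimates in the two evolution equations.  In
Eq.~(\ref{Eh}) the first three terms are $O(\delta^{3/2})$, and the others
are at most $O(\delta^2)$.  In Eq.~(\ref{Max3}) we take one more radial
derivative and use $E''\simeq\dot p'$ and
$V_a''\simeq-4\sqrt3\,p_a+\d^b\psi_{ab}$.  The term $W''p=12p$ then cancels
against the term $-12p$ in $QV''$.  With relative errors $O(\delta^{1/2})$,
the two equations are
\begin{align}
  (2\d_t+W\d_\rho+12\rho)\,\psi_{ab}&=-4\sigma_{ab}\,,\\
  (2\d_t+W\d_\rho+24\rho)\,p_a'&=-\sqrt3\,\d^b\psi_{ab}\,.
\end{align}
Both are transport equations along the rays~(\ref{ray}), with non-negative
damping.  The first is Eq.~(\ref{transport}), and it gives
$\psi=O(\delta^{1/2})$.  The second has a source of order $\delta$ acting
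for a time of order $1/\delta$, so $p'=O(1)$.  Matching to
Eq.~(\ref{boost}) then gives $p=O(\delta)$, and the estimates close.

Finally, for $\delta\ll\rho\ll1$ the throat solution has
\begin{equation}
  Y_{ab}=2\sigma_{ab}+\phi_{ab}+\d_t(h_{ab}-h^\infty_{ab})
  +2\d_{\<a}\xi_{b\>}+O(\delta^3),
\end{equation}
with $\phi_{ab}$ given by Eq.~(\ref{phi}).  We integrate Eq.~(\ref{Yeq})
outward using Eq.~(\ref{h1}).  The terms with $\dot h$ add up to
\begin{equation}
  -\int_{1+\rho}^\infty\!dr\,(1+r^2)\dot h'_{ab}
  =2\dot\sigma_{ab}\int_{1+\rho}^\infty\!dr
  \left[\frac4{(r-1)(r^2+2r+3)}-\frac1{r^2}\right].
\end{equation}
At small $\rho$ this is the last term of Eq.~(\ref{Yinf}).  The only new
contribution to the stress is thus $2\d_{\<a}\xi_{b\>}$, as stated in
Sec.~\ref{sec:flow}.

\section{Comparison with the linear spectrum}
\label{app:check}

The gradient terms in Eqs.~(\ref{q}) and (\ref{Pi}) can be checked without
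using Bondi gauge.  For a transverse wave at $T=0$, put $s=-i\omega$.  By
Eq.~(\ref{M-linear}), $c\dot\sigma-\M=L\dot\sigma$ with
$L=c+1-\gamma_E-\ln s$.  Momentum conservation reads
$(12+k^2)s=-k^2(1+\frac13k^2+\frac23sL)$, so the effective theory predicts
\begin{equation}\label{dispersion}
  s=-\frac{k^2}{12}-\frac{k^4}{48}+\frac{k^4}{216}L+\cdots .
\end{equation}

The master equation for this mode is~\cite{EJL,GRS}
\begin{equation}
  U(U\Phi')'+\bigl[\omega^2-U(k^2+U'/z-12\alpha z)\bigr]\Phi=0,\qquad
  \alpha=\tfrac12\bigl(\sqrt{1+k^2/3}-1\bigr),
\end{equation}
where $z=1/r$, a prime now means $\d_z$, and $\Phi(0)=0$.  Set
$\Phi=(z+\alpha)\,e^{-s\int dz/U}\chi$ and
$Y=(z+\alpha)^2(s\chi-U\chi')$.  Then
\begin{equation}
  Y'=-s(z+\alpha)^2\chi'-k^2\alpha(z+\alpha)\chi .
\end{equation}
This has the form of Eq.~(\ref{wave}), but $z^2\simeq1-2\rho$ replaces
$r^2\simeq1+2\rho$.  In the throat, therefore,
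$Y=(1+\alpha)^2s\chi-\phi$, with $2\sigma\to s$ in Eq.~(\ref{phi}).  In the
exterior, $\chi'=s(z^2-1)/(z^2U)$, and we normalize $\chi\to1+s/z$ at small
$z$.  Integrating toward the boundary gives
\begin{equation}
  Y(0)=s+2\alpha s+\tfrac12k^2\alpha-\tfrac23s^2L .
\end{equation}
For $z\sim\alpha$ one has $\chi=1+Y(0)/(z+\alpha)$, so the boundary
condition is $Y(0)=-\alpha$.  With $\alpha=k^2/12-k^4/144+\cdots$, this
reproduces Eq.~(\ref{dispersion}).

\end{document}
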